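\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal stable decay for multilinear oscillatory integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a multilinear oscillatory integral over a submanifold to have the fastest possible $L^2$ decay, stably under perturbations of the phase and the submanifold. For $n$ functions of one variable on a hypersurface, we show that the best stable decay exponent is $(n-2)/4$, except that it is $1/8$ for $n=3$ and $2/3$ for $n=5$. For large $n$ the optimal rate is generic. The proofs combine wave packets with the nonlinear Brascamp--Lieb inequality in phase space.
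\end{abstract}
\maketitle

\section{Formulation and Introduction}

Let $n\ge2$, and write points of $\R^K=\R^{d_1}\times\dots\times\R^{d_n}$ as $x=(x_1,\dots,x_n)$. On a closed box $B\subset\R^K$ take a smooth real phase $\Phi$ and a smooth submersion $\rho:B\to\R^c$, where $c=0$ is allowed. Let $d\sigma$ be surface measure on $M:=\rho^{-1}(0)$, and let $a$ be smooth and supported in the interior of $B$. For $\lambda\ge1$ set
\begin{equation}\label{form}
I_\lambda(f_1,\dots,f_n):=\int_M e^{i\lambda\Phi(x)}\prod_{j=1}^n f_j(x_j)\,a(x)\,d\sigma(x).
\end{equation}
We write $\|I_\lambda\|$ for the supremum of $|I_\lambda|$ over continuous $f_j$ with $\|f_j\|_2=1$. Every form $\int e^{i\lambda\Phi}\prod_j (f_j\circ\varphi_j)\,a$ in which $(\varphi_1,\dots,\varphi_n)$ is an immersion is locally of this type, and perturbing $\rho$ amounts to perturbing the projections $\varphi_j$. By the \emph{hypersurface case} we mean that $n\ge3$, $c=1$, every $d_j=1$, and no $\partial_j\rho$ vanishes.

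Unless $a$ vanishes on $M$, $\|I_\lambda\|$ cannot decay faster than $\lambda^{-\gamma_0}$, where
\[ \gamma_0:=(K-2c)/4; \]
see \eqref{limit} below. Call an exponent $\gamma$ \emph{stable} for $(\Phi,\rho,a)$ if $\|I_\lambda\|=O(\lambda^{-\gamma})$ as $\lambda\to\infty$ for every pair in some $C^\infty$ neighborhood of $(\Phi,\rho)$. Call it \emph{$C^2$-stable} if this holds for every smooth pair in some $C^2$ neighborhood. Our aim is to find the stable exponents.

The systematic study of such forms with linear projections began with Christ, Li, Tao, and Thiele \cite{cltt}. Sharp $L^2$ rates for three linear projections of the plane were found by Li \cite{li} and Xiao \cite{xiao}. Christ \cite{christ} obtained power decay, with an unspecified exponent, for three nonlinear projections, and pointed out that high decay rates can be unstable. The work closest to ours is that of Gressman and Urheim \cite{gu}; see also \cite{urheim} for bilinear forms. In the hypersurface case with $n$ even, they proved that $\gamma_0=(n-2)/4$ is stable under a determinant condition involving partitions of the variables into two equal groups.

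The condition that is both necessary and sufficient lives in phase space. Let $E_j:=\R^{d_j}\times\R^{d_j}$ and $E:=\bigoplus_jE_j=\R^K\times\R^K$, with projections $\pi_j:E\to E_j$ and the standard symplectic forms. The \emph{defect} of a subspace $L\subset E$ is the nonnegative integer
\[ \Delta(L):=\max_{W\subset L}\Big(2\dim W-\sum_{j=1}^n\dim\pi_jW\Big), \]
where $W$ runs over subspaces. A symmetric form $q$ on a subspace $T\subset\R^K$ determines the Lagrangian subspace
\[ L(T,q):=\{(u,\xi)\in T\times\R^K:\ \xi\cdot u'=q(u,u')\text{ for all }u'\in T\}. \]
For $x\in M$ and $(s,\tau)\in(\R\times\R^c)\setminus\{0\}$, put
\[ L_{x,s,\tau}:=L\big(T_xM,\ \nabla^2(s\Phi+\tau\cdot\rho)(x)\big). \]
For a compact set $X$ in the interior of $B$, let $\Delta_X$ be the largest defect of these subspaces with $x\in M\cap X$.

\begin{theorem}\label{main}
Suppose that $\supp a\subset X$ and $\Delta_X<K-2c$. Then
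\begin{equation}\label{mainest}
\|I_\lambda\|\le C\lambda^{-\gamma_0+\Delta_X/4}.
\end{equation}
Let $N=K+c+1$. The same bound holds throughout a $C^3$ neighborhood of $(\Phi,\rho)$, uniformly as long as $\|\Phi\|_{C^N}$, $\|\rho\|_{C^{N+1}}$, and $\|a\|_{C^N}$ stay bounded.
\end{theorem}

\begin{theorem}\label{converse}
Let $X\subset M$ be compact and nonempty, and consider amplitudes with no zeros on $X$.
\begin{itemize}
\item[(a)] Suppose $\gamma_0>0$. Then $\gamma_0$ is stable for some such amplitude if and only if $\Delta_X=0$.
\item[(b)] In the hypersurface case, the largest exponent which is $C^2$-stable for some such amplitude is exactly $(n-2-\Delta_X)/4$.
\item[(c)] If $\rho$ is affine, then $\|I_\lambda\|=O(\lambda^{-\gamma_0})$ for some such amplitude if and only if $\Delta(L_{x,1,0})=0$ for all $x\in X$.
\end{itemize}
\end{theorem}

In the hypersurface case there are exactly two values of $n$ for which $\Delta_X$ can never vanish. We find the optimal exponent for these as well.

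\begin{theorem}\label{best}
In the hypersurface case, the largest exponent which is stable for some triple $(\Phi,\rho,a)$ with $a|_M\not\equiv0$ is
\[ \frac18\ \text{ if }n=3,\qquad \frac23\ \text{ if }n=5,\qquad \frac{n-2}4\ \text{ otherwise}. \]
If $n=10$ or $n\ge12$, then for any fixed $a$ the exponent $(n-2)/4$ is stable for an open dense set of pairs $(\Phi,\rho)$.
\end{theorem}

Theorem \ref{main} contains the estimate of \cite{gu}, with the same number of derivatives. Indeed, the kernel of the matrix attached there to a partition $(S,S^c)$ is the kernel of $(\pi_j)_{j\in S}$ on $L_{x,s,\tau}$, and its transpose corresponds to $S^c$. If the determinant is nonzero, then $\dim W$ is at most each of $\sum_{j\in S}\dim\pi_jW$ and $\sum_{j\notin S}\dim\pi_jW$, so the defect is zero. The converse fails even for even $n$; an example is given in Section \ref{countsec}. For $n=2$ and $c=0$, \eqref{mainest} is H\"ormander's estimate \cite{hormander} in terms of the rank of the mixed Hessian.

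Our constants come from compactness and are not effective. We treat only $L^2$ norms, and for curved $M$ we do not characterize the individual pairs at which the rate $\gamma_0$ holds without being stable.

Section \ref{decompsec} sets up the wave packets. The idea of expanding every $f_j$ in wave packets and then taking absolute values is from \cite{gu}. Section \ref{blsec} proves the inequality which replaces the final interpolation argument of that paper. The three theorems are proved in Sections \ref{proofsec}, \ref{conversesec}, and \ref{bestsec}. Implicit constants never depend on $\lambda$, $h$, or the $f_j$.

\section{A phase space decomposition}\label{decompsec}

For $0<h\le1$, a real phase $\phi(x,\theta)$ on $\R^K\times\R^c$, and a compactly supported amplitude $b$, define
\[ T_h[\phi,b](f_1,\dots,f_n):=h^{-\frac c2-\frac K4}\iint e^{i\phi(x,\theta)/h}\,b(x,\theta)\prod_jf_j(x_j)\,dx\,d\theta. \]
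Since we handle one frequency scale at a time, ordinary wave packets \cite{cf} suffice. Let $r:=h^{1/2}$. In each dimension $d$ fix a real $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{y\in\Z^d}\chi^2(\cdot-y)=1$. For $z_j=(y_j,\eta_j)\in r\Z^{2d_j}$ set
\[ g_{z_j}(x_j):=r^{-d_j/2}\chi\big((x_j-y_j)/r\big)e^{-i\eta_j\cdot(x_j-y_j)/h}. \]
Fourier series on cubes of side $2\pi r$ give
\begin{equation}\label{expand}
f_j=\sum_{z_j}F_j(z_j)g_{z_j},\qquad \|F_j\|_{\ell^2}\lesssim\|f_j\|_2,
\end{equation}
and show that every sum of this form has $L^2$ norm $O(\|F_j\|_{\ell^2})$.

\begin{lemma}\label{kernel}
Let $N\ge2$. Suppose that the derivatives of $\phi$ of orders $2$ through $N$ are bounded and that $|\partial^\alpha b|\lesssim r^{-|\alpha|}$ for $|\alpha|\le N$. Then for $z=(y,\eta)\in r\Z^{2K}$,
\[ |T_h[\phi,b](g_{z_1},\dots,g_{z_n})|\lesssim\sum_\theta\Big(1+\frac{|\phi_x(y,\theta)-\eta|+|\phi_\theta(y,\theta)|}{r}\Big)^{-N}. \]
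The sum is over those $\theta\in r\Z^c$ for which $(y,\theta)$ is within $O(r)$ of $\supp b$.
\end{lemma}

\begin{proof}
Partition the $\theta$ integral using translates of $\chi^2(\cdot/r)$. In the term centered at $p=(y,\theta)$, write the variable of integration as $p+ru$. The powers of $h$ cancel. Up to a unimodular factor the term becomes $\int e^{i\zeta\cdot u}\psi(u)\,du$ with $\zeta=(\nabla\phi(p)-(\eta,0))/r$. Here $\psi$ is the product of the cutoffs, $b(p+ru)$, and
\[ \exp\big(ir^{-2}[\phi(p+ru)-\phi(p)-r\nabla\phi(p)\cdot u]\big). \]
It has bounded support and bounded $C^N$ norm, so we may integrate by parts $N$ times.
\end{proof}

Write $Z_\phi(x,\theta):=(x,\phi_x(x,\theta))\in E$ and $C_\phi:=\{\phi_\theta=0\}$. A point $p\in C_\phi$ is \emph{nondegenerate} if $d\phi_\theta(p)$ has rank $c$. Near such a point $C_\phi$ is a manifold and $(Z_\phi,\phi_\theta)$ is an immersion. We put $L_\phi(p):=dZ_\phi(T_pC_\phi)$. For $\phi=s\Phi+\theta\cdot\rho$ and $x\in M$ we have $L_\phi(x,\theta)=L_{x,s,\theta}$.

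\section{Brascamp--Lieb Inequalities}\label{blsec}

Let $L$ be a subspace of an orthogonal sum $H=\bigoplus_j H_j$ whose factors carry exponents $\mu_j\in[0,1]$. For a product subspace $U=\bigoplus_jU_j$ and a subspace $W\subset L$, set
\[ e(U):=\dim(L\cap U)-\sum_j\mu_j\dim U_j,\qquad e'(W):=\dim W-\sum_j\mu_j\dim\pi_jW. \]
Taking $W=L\cap U$ and $U=\bigoplus_j\pi_jW$ shows that $e$ and $e'$ have the same maximum, which we call $\kappa(L,\mu)$. Thus $\Delta(L)=2\kappa(L,\frac12)$. Both functions are supermodular; for instance $e(U+U')+e(U\cap U')\ge e(U)+e(U')$. Hence an intersection of maximizers is a maximizer. Computing $\dim(L^\perp\cap U^\perp)$ gives
\begin{equation}\label{dual}
\kappa(L,\mu)-\kappa(L^\perp,1-\mu)=\dim L-\sum_j\mu_j\dim H_j,
\end{equation}
a counterpart of the Fourier duality in \cite{bbbcf}.

\begin{lemma}\label{isotropic}
The defect is upper semicontinuous and invariant under $\prod_jGL(E_j)$. If $L$ is Lagrangian, then $\Delta(L)$ is the maximum of $2\dim(L\cap U)-\dim U$ over products $U$ of isotropic subspaces $U_j\subset E_j$.
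\end{lemma}

\begin{proof}
Invariance is clear. Semicontinuity holds because Grassmannians are compact and rank is lower semicontinuous. For the last claim, the symplectic complement $U^\omega$ is again a product, and $L\cap U^\omega=(L+U)^\omega$. Therefore
\begin{equation}\label{coisotropic}
\dim(L\cap U^\omega)=K-\dim U+\dim(L\cap U),
\end{equation}
which says that $e(U^\omega)=e(U)$. So if $U$ is a maximizer, so is $U\cap U^\omega$.
\end{proof}

In particular $\Delta(L_{x,s,\tau})$ depends only on the direction of $(s,\tau)$. By compactness, $\Delta_X$ does not increase under a small enlargement of $X$ or a $C^2$-small perturbation of $(\Phi,\rho)$.

The one deep result we use is the nonlinear Brascamp--Lieb inequality of Bennett, Bez, Buschenhenke, Cowling, and Flock \cite[Theorem 1.1]{bbbcf}, combined with the finiteness criterion of Bennett, Carbery, Christ, and Tao \cite{bcct}.

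\begin{theoremA}
Let $Z$ be a $C^2$ immersion of a neighborhood of $0\in\R^k$ into $H$, and let $L$ be the range of $dZ(0)$. Suppose that $0<\mu_j\le1$, $\kappa(L,\mu)=0$, and $k=\sum_j\mu_j\dim H_j$. Then there are a ball $\Omega$ about $0$ and $C<\infty$ such that for all $G_j\ge0$,
\[ \int_\Omega\prod_jG_j(\pi_jZ(u))^{\mu_j}\,du\le C\prod_j\Big(\int_{H_j} G_j\Big)^{\mu_j}. \]
\end{theoremA}

The hypotheses force each $\pi_jZ$ to be a submersion near $0$, as \cite{bbbcf} requires.

One choice of $\Omega$ and $C$ serves for all maps $C^2$-close to $Z$. If not, there are maps $Z_l$ with $\|Z_l-Z\|_{C^2}\le8^{-l}$ whose constant on the ball of radius $1/l$ exceeds $l$. Take $\beta\in C_c^\infty((\frac34,\frac32))$ equal to $1$ near $1$. Theorem A applies to the $C^2$ map
\[ (u,t)\mapsto\Big(Z(u)+\sum_l\beta(2^lt)(Z_l-Z)(u),\ t\Big), \]
with exponent $1$ on the new factor. Concentrating the new function near $t=2^{-l}$ gives a contradiction. (For recent quantitative versions of Theorem A, see \cite{hj,bc}.)

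We need a version which allows $\kappa>0$. For linear maps the sharp growth exponent was found by Maldague \cite{maldague}. We obtain it for nonlinear maps, with no loss, by adding auxiliary functions.

\begin{lemma}\label{augment}
Let $\kappa=\kappa(L,\mu)>0$. There are $m>\kappa$ and a linear map $\psi:H\to\R^m$ with the following property. If each of the $m$ new coordinate lines is given the exponent $\kappa/m$, then the graph of $\psi|_L$ has $\kappa=0$.
\end{lemma}

\begin{proof}
The intersection $W_*$ of all maximizers of $e'$ is a maximizer, so it is nonzero. Choose $\psi_1,\dots,\psi_m$ so that none vanishes on $W_*$ and any $\dim L$ of them are independent on $L$. The new factors lower $e'(W)$ by exactly $\kappa$ if $W$ is a maximizer. For every other nonzero $W$ they lower it by at least $\kappa(1-\dim L/m)$. Since $e'$ takes finitely many values, this suffices for large $m$.
\end{proof}

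\begin{proposition}\label{discrete}
Let $Z_0$ be a $C^2$ immersion of a neighborhood of $0\in\R^k$ into $E$, and let $L$ be the range of $dZ_0(0)$. There is a ball $\Omega$ about $0$ such that, whenever $dZ$ is sufficiently $C^1$-close to $dZ_0$, $0<r\le1$, and $A\ge1$,
\[ \sum_{\substack{z\in r\Z^{2K}\\ \dist(z,Z(\Omega))\le Ar}}\prod_j|F_j(z_j)|\le C_A\,r^{-\Delta(L)/2}\prod_j\|F_j\|_{\ell^2}. \]
\end{proposition}

\begin{proof}
Let $\kappa=\Delta(L)/2$, and let $(L',\mu')$ be the graph given by Lemma \ref{augment}. (Here and below, nothing is added if the relevant $\kappa$ is zero.) By \eqref{dual},
\[ \kappa^*:=\kappa(L'^\perp,1-\mu')=\kappa+K-k. \]
Apply Lemma \ref{augment} to $(L'^\perp,1-\mu')$ and take the orthogonal complement of the resulting graph. This gives a subspace
\[ L''=\{(z+A_1t,\ \psi(z)+A_2t,\ t):z\in L,\ t\in\R^{m'}\}, \]
where $A_1,A_2$ are linear and each $t_i$ has exponent $1-\kappa^*/m'$. The weighted sum of the dimensions of the factors is $K+\kappa+m'-\kappa^*=\dim L''$. By \eqref{dual} again, $L''$ has $\kappa=0$.

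Theorem A therefore applies, uniformly in $Z$, to
\[ (u,t)\mapsto\big(Z(u)+A_1t,\ \psi(dZ_0(0)u)+A_2t,\ t\big); \]
translating $Z$ does not affect it. On $E_j$ use the function $G_j(w)=\sum_{|z_j-w|\le A'r}|F_j(z_j)|^2$, with $A'$ large. On each $\psi$ coordinate use the indicator of a large fixed interval, and on each $t_i$ use the indicator of $[-r,r]$. The right side of Theorem A is then $O(r^{K+m'-\kappa^*}\prod_j\|F_j\|_{\ell^2})$.

If $\Omega$ is small, each $z$ in our sum determines a ball of radius comparable to $r$ in $(u,t)$ on which the integrand is at least $\prod_j|F_j(z_j)|$. These balls have bounded overlap. Dividing by their volume, which is comparable to $r^{k+m'}$, leaves $r^{K-k-\kappa^*}=r^{-\kappa}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}

\subsection{A single frequency scale}
In this section $N=K+c+1$.

\begin{proposition}\label{single}
{\rm(a)} Let $p_0$ be a nondegenerate point of $\phi_0$. If $b$ is supported sufficiently near $p_0$ and $\phi$ is sufficiently $C^3$-close to $\phi_0$, then
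\[ \|T_h[\phi,b]\|\lesssim h^{-\Delta(L_{\phi_0}(p_0))/4}, \]
uniformly for $\phi$ and $b$ bounded in $C^N$.

{\rm(b)} Let $\phi_0$ be a quadratic form for which $0$ is a nondegenerate point and $\Delta(L_{\phi_0}(0))=0$. Let $\phi=\phi_1+R$, where $\phi_1$ is a quadratic form sufficiently close to $\phi_0$ and $\|R\|_{C^3(\R^{K+c})}$ is sufficiently small. Then $\|T_h[\phi,b]\|\lesssim1$, uniformly for $R$ and $b$ bounded in $C^N(\R^{K+c})$, whatever the size of $\supp b$.
\end{proposition}

\begin{proof}
Expand by \eqref{expand} and apply Lemma \ref{kernel}. For $(v,w)\in\Z^K\times\Z^c$, collect the terms $(y,\eta,\theta)$ with
\[ \eta-\phi_x(y,\theta)\in rv+[0,r)^K,\qquad \phi_\theta(y,\theta)\in rw+[0,r)^c. \]
They carry the weight $O((1+|v|+|w|)^{-N})$, which is summable in $(v,w)$. The map $(Z_\phi,\phi_\theta)$ is bi-Lipschitz onto its image, near $p_0$ in (a) and globally in (b). So within one collection, $(y,\eta)$ determines $\theta$ up to boundedly many choices. Moreover $(y,\eta-rv)$ lies within $O(r)$ of
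\[ \Lambda_w:=Z_\phi(\{\phi_\theta=rw\}). \]
It remains to sum $\prod_j|F_j(z_j)|$ over the lattice points within $O(r)$ of a translate of $\Lambda_w$.

In (a) we may assume that $h$ is small, since otherwise the estimate is trivial. By the implicit function theorem, the relevant part of each $\Lambda_w$ has a parametrization $C^2$-close to one of $Z_{\phi_0}(C_{\phi_0})$. Proposition \ref{discrete} gives the factor $r^{-\Delta/2}=h^{-\Delta/4}$.

In (b), $\Lambda_w$ is parametrized over all of $\R^K$ by $Z_1+Z_2$. Here $Z_1$ is affine, its linear part is close to a fixed parametrization of $L_{\phi_0}(0)$, and $Z_2$ is small in $C^2(\R^K)$. By Proposition \ref{discrete}, the points $z$ in a unit lattice cube $Q_1\times\dots\times Q_n$ contribute $O(\prod_j\|F_j1_{Q_j}\|_{\ell^2})$. The cubes which occur lie within $O(1)$ of the affine space $Z_1(\R^K)$. After a dilation, Proposition \ref{discrete} applies to an arbitrarily large ball in this space, with a uniform constant. It bounds the sum over cubes by $O(\prod_j\|F_j\|_{\ell^2})$.
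\end{proof}

\subsection{Summation over scales}\label{sumsec}
We have $d\sigma=J\,\delta(\rho)\,dx$ with $J=\det(d\rho\,d\rho^T)^{1/2}$, and $\delta(\rho)=(2\pi)^{-c}\int e^{i\tau\cdot\rho}d\tau$. Take a smooth $\beta_0$ supported in $|\theta|\le2$ and equal to $1$ on $|\theta|\le1$. For $l\ge1$ let $\beta_l(\theta):=\beta_0(\theta)-\beta_0(2\theta)$. With $h_l:=(2^l\lambda)^{-1}$ we have $\sum_{l\ge0}\beta_l(h_l\tau)=1$, and substituting $\tau=\theta/h_l$ gives
\begin{equation}\label{dyadic}
I_\lambda=(2\pi)^{-c}\sum_{l\ge0}h_l^{\gamma_0}\,T_{h_l}\big[2^{-l}\Phi+\theta\cdot\rho,\ aJ\beta_l\big].
\end{equation}
On the support of each term, $(s,\theta)=(2^{-l},\theta)$ satisfies $\frac12\le|(s,\theta)|\le3$. The set of $(x,s,\theta)$ with $x\in M\cap X$ and $(s,\theta)$ in this shell is compact. Cover it by finitely many neighborhoods on which Proposition \ref{single}(a) applies to $s\Phi+\theta\cdot\rho$ and its $C^3$-small perturbations.

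We may cut $a$ off to a small neighborhood of $M\cap X$, since this does not change $I_\lambda$ for any nearby $\rho$. A partition of unity now bounds the $l$th term of \eqref{dyadic} by $Ch_l^{\gamma_0-\Delta_X/4}$, with the required uniformity. The exponent is positive, so summing in $l$ proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{converse}}\label{conversesec}

\subsection{Upper bounds}
Sufficiency in (a) follows from Theorem \ref{main} and semicontinuity.

In the hypersurface case $L_{x,s,\tau}\cap E_j=0$ for every $j$, because no component of $\nabla\rho$ vanishes. A sum of $t\ge1$ lines in distinct $E_j$ therefore meets $L_{x,s,\tau}$ in dimension at most $t-1$, and Lemma \ref{isotropic} gives $\Delta_X\le n-2$. If $\Delta_X<n-2$, the exponent in (b) is $C^2$-stable by Theorem \ref{main} and semicontinuity. If $\Delta_X=n-2$, the exponent is zero, and it suffices to apply Cauchy--Schwarz to $f_1\cdots f_{n-1}$ and $f_n$.

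For (c), localize $a$ to a ball of small radius $\epsilon$ about a point of $X$, taken as the origin. Absorb the linear part of $\Phi$ into the $f_j$, and put $x=\epsilon y$ and $h=(\lambda\epsilon^2)^{-1}$. Then $I_\lambda$ is a constant times $h^{\gamma_0}$ times a limit of forms $T_h$, with increasingly wide cutoffs in $\theta$ and with phase
\[ \tfrac12\nabla^2\Phi(0)(y,y)+\theta\cdot\rho(y)+R(y). \]
After a cutoff, $\|R\|_{C^N}=O(\epsilon)$, so Proposition \ref{single}(b) applies.

\subsection{Necessity in (a) and (c)}
Suppose that $\Delta_X$ is attained at $(x,s,\tau)$, and translate so that $x=0$. If $s\ne0$ we may take $s=1$. If $s=0$, replace $\rho$ by
\[ \tilde\rho(x):=\rho(x)-\frac{\tau}{2R|\tau|^2}\nabla^2\Phi(0)(x,x), \]
with $R$ large. Then $\nabla^2(\Phi+R\tau\cdot\tilde\rho)(0)=R\,\nabla^2(\tau\cdot\rho)(0)$. So in (a) and (b) we may assume $s=1$ after an arbitrarily small $C^\infty$ perturbation. In (c) we simply take $(s,\tau)=(1,0)$ at a point where the stated condition fails.

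Write $T=T_0M$, $\xi=\nabla(\Phi+\tau\cdot\rho)(0)$, $q=\nabla^2(\Phi+\tau\cdot\rho)(0)$, and $L=L(T,q)$. Test $I_\lambda$ on $\lambda^{d_j/4}e^{-i\lambda\xi_j\cdot x_j}f_j(\lambda^{1/2}x_j)$, where the $f_j$ are normalized Schwartz functions. Dominated convergence gives
\begin{equation}\label{limit}
\liminf_{\lambda\to\infty}\lambda^{\gamma_0}\|I_\lambda\|\ge|a(0)|\,|G(f)|,\qquad G(f):=\int_Te^{iq(u,u)/2}\prod_jf_j(u_j)\,du.
\end{equation}
Let $\mathcal Wf(x,\xi):=\int f(x+\frac y2)\overline{f(x-\frac y2)}e^{iy\cdot\xi}\,dy$ be the Wigner function. Integrating first over the subspace $\{0\}\times T^\perp$ of $L$, we find
\[ \int_L\prod_j\mathcal Wf_j(\pi_jz)\,dz=C_L|G(f)|^2,\qquad C_L>0. \]
For every symplectic map $S_j$ of $E_j$ there is a normalized Gaussian with $\mathcal Wf_j(z)=2^{d_j}e^{-|S_jz|^2}$; see \cite[Chapter 4]{folland}.

Choose an isotropic $U$ attaining $\Delta(L)$ in Lemma \ref{isotropic}, and let $\mathcal J$ be the standard complex structure. Let $S=\bigoplus_jS_j$ act as $R^{-1}$ on $U$, as $R$ on $\mathcal JU$, and as the identity on their common orthogonal complement. For $R\ge1$, $S$ has norm at most $1$ on $U^\omega=(\mathcal JU)^\perp$. Using the flag $L\cap U\subset L\cap U^\omega\subset L$ and \eqref{coisotropic}, we obtain
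\[ \int_Le^{-|Sz|^2}dz\gtrsim R^{\dim(L\cap U)-(K-\dim(L\cap U^\omega))}=R^{\Delta(L)}. \]
If $\Delta(L)>0$, the left side of \eqref{limit} is therefore infinite.

\subsection{Sharpness in (b)}
By \eqref{limit} we may assume $\Delta(L)>0$. Now $U$ is a sum of $t$ lines $U_j$, $j\in S$, and $\Delta(L)=2k-t$ with $k=\dim(L\cap U)$. Call the line $\{u_j=0\}\subset E_j$ \emph{vertical}.

We first arrange that no $U_j$ is vertical. The vector $v:=(0,\nabla\rho(0))$ lies in $L$, and $\pi_jL=E_j$ for all $j$. So there is $v'\in L$ near $v$ with $\pi_jv'\notin U_j$ for all $j$. Choose $g\in\prod_jSL(E_j)$ near the identity with $gv'=v$. Then $gL$ is a Lagrangian near $L$ which contains $v$, so it equals $L(T,q')$ with $q'$ near $q$. No line of $gU$ is vertical, and we can pass to $(gL,gU)$ by adding a small quadratic polynomial to $\Phi$.

Write $U_j=\{\xi_j=D_ju_j\}$ for $j\in S$, set $D_j=0$ otherwise, and let $Q:=(q-\sum_jD_ju_j^2)|_T$. The kernel of $Q$ contains a $k$-dimensional space $V$ of vectors supported in $S$. Assume $n\in S$, and use $y=(x_1,\dots,x_{n-1})$ as coordinates on both $M$ and $T$. For suitable quadratic polynomials $p_j$,
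\[ \Phi-\sum_jp_j(x_j)=\tfrac12Q(y,y)+O(|y|^3)\quad\text{on }M. \]
Cutting off the remainder near $0$ is a $C^2$-small change of $\Phi$, so we may assume that it vanishes there.

Multiplying $a$ by $b\in C_c^\infty$ increases $\|I_\lambda\|$ by at most a factor $O(\|\widehat b\|_1)$, since characters can be absorbed into the $f_j$. We may thus assume that $a\,d\sigma=\chi_1(y)\,dy$, where $\chi_1$ has small support and equals $1$ near $0$.

Let $\Gamma$ be diagonal, with $\Gamma_j=\lambda^{2\epsilon}$ for $j\in S$ and $\Gamma_j=\lambda$ otherwise. Take $f_j=e^{-i\lambda p_j-\Gamma_jx_j^2/2}$ for $j<n$, and let $f_n$ be $e^{-i\lambda p_n}$ times a wide fixed cutoff. Up to rapidly decaying errors, $|I_\lambda(f)|$ is a constant times $|\det(\Gamma-i\lambda Q)|^{-1/2}$. This matrix has norm $O(\lambda)$, and norm $O(\lambda^{2\epsilon})$ on $V$. Since $\prod_j\|f_j\|_2\lesssim\lambda^{-(n-t)/4}$,
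\[ \|I_\lambda\|\gtrsim\lambda^{-\frac{n-1-k}2-k\epsilon+\frac{n-t}4}=\lambda^{-\frac{n-2-\Delta(L)}4-k\epsilon} \]
for every small $\epsilon>0$. This proves Theorem \ref{converse}. \qed

\section{Proof of Theorem \ref{best}}\label{bestsec}

\subsection{The nonexceptional cases}\label{countsec}
Let $T=\nu^\perp\subset\R^n$, where no $\nu_j$ is zero. Call a form $q$ on $T$ \emph{bad} if $\Delta(L(T,q))>0$.

\begin{lemma}\label{count}
The bad forms make up a semialgebraic cone of codimension at least
\[ b_n:=\min_{2\le k\le(n+1)/2}\Big(kn-\frac{k(3k+1)}2+1\Big). \]
\end{lemma}

\begin{proof}
Let $L=L(T,q)$ with $q$ bad. Some sum $U$ of $t$ lines has $k=\dim(L\cap U)>t/2$. Deleting a line changes $2k-t$ by one, so we may assume $t=2k-1$. Since $L\cap E_j=0$, we have $k\ge2$. The vertical vectors of $L$ are the multiples of $v=(0,\nu)$, so some line of $U$ is not vertical.

Pass to the symplectic space $v^\omega/\R v\cong T\oplus T^*$, of dimension $2(n-1)$. As $q$ varies, $L/\R v$ fills an open chart of its Lagrangian Grassmannian. The image of $U\cap v^\omega$ is isotropic of dimension $t-1$ and meets $L/\R v$ in dimension $k$. Containing a given isotropic $k$-plane imposes $k(n-1)-k(k-1)/2$ conditions on a Lagrangian. The $k$-plane depends on $k(t-1-k)$ parameters, and $U$ on $t$ parameters. Subtracting these gives the stated number.
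\end{proof}

The expression in Lemma \ref{count} is concave in $k$. At $k=2$ it equals $2n-6$. At the largest $k$ it equals $n(n-2)/8+1$ for even $n$ and $(n-1)(n-3)/8$ for odd $n$.

Thus $b_n\ge2$ for $n=4$ and $n\ge6$. In these cases a generic pencil $sq_0+\tau q_1$, $(s,\tau)\ne0$, contains no bad form. Choose $\Phi$ and $\rho$ with $\rho(0)=0$, $\nabla\rho(0)=\nu$, and Hessians $q_0$ and $q_1$ on $T$. By Theorem \ref{converse}(a), $(n-2)/4$ is stable, and by \eqref{limit} no larger exponent is.

For $n=10$ and $n\ge12$ we have $b_n>n$. Consider the $2$-jets of $(\Phi,\rho)$ with $\rho=0$ whose pencil contains a bad form. They form a semialgebraic set of codimension at least $1+(b_n-1)>n$. By Thom's transversality theorem a dense set of pairs avoids it, and on $\supp a$ this condition is open. This proves the last assertion of Theorem \ref{best}.

We can now also see that the hypothesis of \cite{gu} is not necessary. To a graph with positive edge weights and Laplacian $\mathcal L$, associate $L=\{(\mathcal Lz,z):z\in\R^n\}$. For a connected graph this is $L(T,\mathcal L^{-1})$ with $\nu=(1,\dots,1)$. Take the disjoint union of one edge and two complete graphs on five vertices with generic weights. As $b_5=1$, each component has zero defect, and hence so does the union. Now join one end of the edge to each complete graph by an edge of small weight. The defect stays zero, but the graph has no perfect matching. Every block $\mathcal L_{S,S^c}$ with $|S|=6$ is therefore singular, so no $(\pi_j)_{j\in S}$ is injective on $L$. With $q_0=\mathcal L^{-1}$ and $q_1$ generic, we get $n=12$ and $\Delta_{\{0\}}=0$, while all the determinants of \cite{gu} vanish at $(s,\tau)=(1,0)$.

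\subsection{A multilinear fold estimate}
Both exceptional cases rest on a multilinear version of the estimate for two-sided folds of Melrose and Taylor \cite{mt} and Pan and Sogge \cite{ps}. As in Phong and Stein \cite{phongstein}, we decompose according to the distance from the singular set. In this subsection the dimensions are again arbitrary.

Let $\D$ be the space of forms $\sum_jD_j(x_j,x_j)$. Let $p_0$ be a nondegenerate point of a smooth phase $\phi$, let $D_0\in\D$, and put $V:=\ker(\nabla^2\phi(p_0)-D_0)$. Then $V\subset T_{p_0}C_\phi$. By nondegeneracy $V$ projects injectively to $\R^K$, and we identify it with its image. We say that $\phi$ has a \emph{fold of order $\delta>0$} at $p_0$ if, for some $D_0$:
\begin{itemize}
\item[(F1)] $\Delta(L_\phi(p_0))=2\dim V-K=\delta$.
\item[(F2)] $\D|_V$ is the kernel of a nonzero functional $\ell$ on the forms on $V$, and $\Delta(L(V,q))=0$ whenever $\ell(q)\ne0$.
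\item[(F3)] The functional $Y\mapsto\ell(\partial_Y\nabla^2\phi(p_0)|_V)$ on $T_{p_0}C_\phi$ is nonzero, and $dZ_\phi$ maps its kernel to a subspace of zero defect.
\end{itemize}

\begin{proposition}\label{fold}
If $\phi$ has a fold of order $\delta$ at $p_0$ and $b$ is supported sufficiently near $p_0$, then $\|T_h[\phi,b]\|\lesssim h^{-\delta/12}$. The bound is uniform over a $C^\infty$ neighborhood of $\phi$ and over bounded sets of amplitudes.
\end{proposition}

\begin{proof}
\emph{The singular set.} Let $q_0=\nabla^2\phi(p_0)-D_0$, which has rank $m=K+c-\dim V$. The forms of rank $m$ make up a manifold, whose tangent space at $q_0$ consists of the forms restricting to zero on $V$. Fix a form $q_*$ with $\ell(q_*|_V)=1$. By (F2), the map $(D,q,P)\mapsto D+q+Pq_*$, with $D\in\D$, $q$ of rank $m$, and $P\in\R$, is a submersion at $(D_0,q_0,0)$. A smooth local right inverse gives
\[ \nabla^2\phi(p)=D(p)+q(p)+P(p)q_*, \]
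and $dP(p_0)$ restricts to the functional in (F3). So $\Sigma:=C_\phi\cap\{P=0\}$ is a hypersurface of $C_\phi$, and Proposition \ref{discrete} applies to $Z_\phi(\Sigma)$ with zero defect. The same right inverse serves for all nearby phases, which makes every estimate below uniform.

\emph{Decomposition.} We may assume that $h$ is small. Fix $c_1$ small and then $C_1$ large, and let $\epsilon_0=C_1h^{1/3}$. Split $b$ into pieces on which $\epsilon/2\le|P|\le2\epsilon$, for $\epsilon=2\epsilon_0,4\epsilon_0,\dots$, and one piece on which $|P|\le2\epsilon_0$, for which we set $\epsilon=\epsilon_0$. Split each piece into amplitudes $b_Q$, supported on boundedly overlapping cubes $Q$ of side $c_1\epsilon$, with $|\partial^\alpha b_Q|\lesssim\epsilon^{-|\alpha|}$.

Since $\epsilon/r\ge h^{-1/6}$, Lemma \ref{kernel} with $N$ large shows that the cubes for which $2Q$ misses $C_\phi$ contribute $O(h)$ in total. For each remaining cube choose $p_Q\in2Q\cap C_\phi$. We claim that
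\begin{equation}\label{cube}
\|T_h[\phi,b_Q]\|\lesssim\epsilon^{-\delta/4}.
\end{equation}
In proving this we may discard the affine Taylor polynomial of $\phi$ at $p_Q$, because it does not depend on $\theta$.

\emph{One cube.} If $\epsilon=\epsilon_0$, substitute $p=p_Q+\epsilon X$. This replaces $h$ by $h/\epsilon^2\approx\epsilon$ and does not change the norm. The new amplitude is supported in $|X|\lesssim c_1$, and the new phase is close to $\frac12\nabla^2\phi(p_0)(X,X)$. So \eqref{cube} follows from (F1) and Proposition \ref{single}(a).

If $\epsilon>\epsilon_0$, let $\epsilon'=|P(p_Q)|\approx\epsilon$. Substitute $p=p_Q+c_1\epsilon'X$ and put $h'=h/(c_1^2\epsilon'^3)\le1$. After absorbing $D(p_Q)$ into the $f_j$, the form becomes $\epsilon'^{-c/2-K/4}$ times a form $T_{h'}$ with phase
\[ \frac1{2\epsilon'}q(p_Q)(X,X)\pm\frac12q_*(X,X)+R(X). \]
The amplitude is supported in $|X|\lesssim1$. After a cutoff, $R$ and its derivatives are $O(c_1)$.

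Write $q(p_Q)(X,X)=AX\cdot GAX$, with $A:\R^{K+c}\to\R^m$ onto and $G$ symmetric and invertible, both close to the corresponding $A_0$ and $G_0$ for $q_0$. We use the Fresnel identity
\[ e^{iw\cdot Gw/(2\epsilon'h')}=C_G(\epsilon'/h')^{m/2}\int_{\R^m}e^{i(\zeta\cdot w-\frac{\epsilon'}2\zeta\cdot G^{-1}\zeta)/h'}d\zeta, \]
interpreted as a limit over increasingly wide cutoffs. Note that $\frac m2-\frac c2-\frac K4=-\frac\delta4$. The form is therefore a bounded multiple of $\epsilon'^{-\delta/4}$ times a limit of forms $T_{h'}$ with $c+m$ auxiliary variables and phase
\[ \pm\tfrac12q_*(X,X)+\zeta\cdot AX-\tfrac{\epsilon'}2\zeta\cdot G^{-1}\zeta+R(X). \]
This is a small perturbation of $\phi_0=\pm\frac12q_*(X,X)+\zeta\cdot A_0X$. Since $\ker A_0=V$ projects injectively to $\R^K$, the origin is a nondegenerate point of $\phi_0$. Since $A_0^T$ has range $V^\perp$, we have $L_{\phi_0}(0)=L(V,\pm q_*|_V)$. By (F2), Proposition \ref{single}(b) applies and proves \eqref{cube}.

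\emph{Summation.} Let $F_j^Q$ be the restriction of $F_j$ to the ball of radius $C\epsilon$ about $\pi_jZ_\phi(p_Q)$. For $C$ large, Lemma \ref{kernel} shows that replacing $F_j$ by $F_j^Q$ in each $T_h[\phi,b_Q]$ causes a total error $O(h\prod_j\|f_j\|_2)$.

For fixed $\epsilon$, the points $Z_\phi(p_Q)$ lie within $O(\epsilon)$ of $Z_\phi(\Sigma)$, and any $\epsilon$-ball contains boundedly many of them. Apply Proposition \ref{discrete} at scale $\epsilon$ to the $\ell^2$ norms of the $F_j$ over balls of radius $O(\epsilon)$. This gives
\[ \sum_Q\prod_j\|F_j^Q\|_{\ell^2}\lesssim\prod_j\|f_j\|_2. \]
Together with \eqref{cube}, we get $\|T_h[\phi,b]\|\lesssim\sum_\epsilon\epsilon^{-\delta/4}\lesssim h^{-\delta/12}$.
\end{proof}

Using Proposition \ref{fold} alongside Proposition \ref{single} in Section \ref{sumsec} yields the following. Its hypothesis depends only on the direction of $(s,\tau)$.

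\begin{corollary}\label{foldcor}
Let $0<\delta<12\gamma_0$. Suppose that for each $x\in M\cap X$ and $(s,\tau)\ne0$, either $\Delta(L_{x,s,\tau})=0$ or $s\Phi+\theta\cdot\rho$ has a fold of order $\delta$ at $(x,\tau)$. Then $\|I_\lambda\|\lesssim\lambda^{-\gamma_0+\delta/12}$, uniformly for nearby pairs and bounded sets of amplitudes supported near $X$.
\end{corollary}

\subsection{Five functions}
Here $\dim T=4$, the forms on $T$ make up a space of dimension $10$, and $\D|_T$ has basis $u_1^2,\dots,u_5^2$.

\emph{The exponent $2/3$ is attained.} In the proof of Lemma \ref{count}, the case $k=2$ has codimension at least $4$. The case $k=3$ with a vertical line has codimension at least $2$, since $U$ loses a parameter. In the remaining case $q-D$ has a kernel of dimension $3$ on $T$ for some $D\in\D$, that is,
\begin{equation}\label{rankone}
q=D\pm w^2,\qquad w\in T^*.
\end{equation}
Outside a set of such $q$ of dimension at most $8$, any three of the coordinates $u_j$ are independent on $V=\ker w$. A generic pencil of Hessians at $0$ therefore has finitely many bad directions, all with $s\ne0$ and all of this last type. We show that each is a fold of order $1$ once the cubic terms of $\Phi$ are chosen generically.

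Let $L$ be either $L(T,q)$ or $L(V,q')$ with $q'$ arbitrary. No nonzero $(u,\xi)\in L$ has three vanishing components $\pi_j$. For $L(V,q')$ we would get $u=0$, and then $\xi$ annihilates $V$, so $\xi=0$. For $L(T,q)$ we may shear to make $D=0$. Then $\xi$ annihilates $V$, so $\xi=0$, and then $u\in V$, so $u=0$. It follows that a sum $U$ of $t$ lines has $k=\dim(L\cap U)\le\max(t-2,0)$. Hence $2k>t$ only if $(t,k)=(5,3)$, and (F1) holds with $\delta=1$.

Five points of the projective plane, no three collinear, lie on exactly one conic. So $\D|_V$ is a hyperplane $\ker\ell$. Suppose that $L(V,q')$ meets a sum of five lines in dimension $3$. If $t'\ge1$ of the lines were vertical, that dimension would be at most $\max(3-t',0)+\max(t'-3,0)\le2$. So none is vertical, and $q'\in\D|_V$. This proves (F2).

Let $U_0$ be the graph of $D$. Suppose $W\subset L(T,q)$ has $2\dim W>\sum_j\dim\pi_jW$, and let $U=\bigoplus_j\pi_jW$. Since the defect is $1$, $U$ is a maximizer of $e$ and $W=L(T,q)\cap U$. Then $U\cap U_0$ is a maximizer, so it consists of five lines. Hence $W$ contains $L(T,q)\cap U_0=dZ_\phi(V)$. Thus (F3) holds as soon as its functional is nonzero on $V$. Adding a homogeneous cubic $\psi$ to $\Phi$ adds $\ell(\partial_Y\nabla^2\psi|_V)$ to that functional, so a generic $\psi$ works for all the bad directions at once. By Corollary \ref{foldcor}, $\frac34-\frac1{12}=\frac23$ is stable.

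\emph{No larger exponent is stable.} Suppose $0\in M$ and $a(0)\ne0$. Perturb so that the Hessians $q_0,q_1$ of $\Phi,\rho$ on $T$ are generic. The condition $w^2\in\D|_T+\R q_0+\R q_1$ says that $w\in\mathbb P(T^*)$ lies on three real quadrics. These are generic among the quadrics through the five points $u_j$, which are in general position.

Such quadrics meet in exactly eight distinct complex points. Indeed, this is a Zariski open condition, and it holds for $w_1^2=w_2^2=w_3^2=w_4^2$, whose solutions include five real points in general position. Nonreal solutions come in pairs, so there is a sixth real solution $w$. The only forms of rank one in $\D|_T$ are the multiples of the $u_j^2$, and the generic form $q_1$ is not bad. Hence $q_0+\tau q_1$ has the form \eqref{rankone}, with $w\ne0$, for some $\tau$.

Parametrize $M$ by $u\in T$. For suitable quadratic polynomials $p_j$ we then have $\Phi-\sum_jp_j(x_j)=\pm\frac12w(u)^2+O(|u|^3)$. Take $f_j=e^{-i\lambda p_j}\chi_1(\lambda^{1/3}x_j)$, where $\chi_1\ge0$ is a bump at the origin. Then
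\[ I_\lambda(f)=\lambda^{-4/3}\int_Te^{\pm i\lambda^{1/3}w(u)^2/2}\psi_\lambda(u)\,du, \]
where $\psi_\lambda\to a(0)e^{i\psi(u)}\prod_j\chi_1(u_j)$ in $C_c^\infty$ for a cubic form $\psi$. If $\chi_1$ has small support, stationary phase in the variable $w$ gives $|I_\lambda(f)|\approx\lambda^{-3/2}$. Since $\prod_j\|f_j\|_2\approx\lambda^{-5/6}$, we get $\|I_\lambda\|\gtrsim\lambda^{-2/3}$.

\subsection{Three functions}
Write $M$ locally as the graph $x_3=\varphi(x,y)$, and regard $\Phi$ as a function of $(x,y)$.

\emph{No exponent above $1/8$ is stable.} Suppose $0\in M$ and $a(0)\ne0$. Send a triple of polynomials $p_j$, of degree at most $3$ and without constant terms, to the $3$-jet of $p_1(x)+p_2(y)+p_3(\varphi)$ at $0$. This is a linear map between spaces of dimension $9$, and its determinant is a polynomial in the $3$-jet of $\varphi$. Comparing coefficients shows that it is injective for $\varphi=x+y+x^2y$. So it is invertible after an arbitrarily small perturbation of any $\varphi$.

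We can then write $\Phi=\Phi(0)+\sum_jp_j(x_j)+O(|(x,y)|^4)$ on $M$. Let $f_j$ be $e^{-i\lambda p_j}$ times a bump of width $\epsilon\lambda^{-1/4}$, with $\epsilon$ small. This gives $\|I_\lambda\|\gtrsim\lambda^{-1/2+3/8}=\lambda^{-1/8}$.

\emph{The exponent $1/8$ is attained.} Let $(\Phi,\varphi)$ be close to $(x^2y^2,\ x+y+x^2y)$, and let $a$ be supported near $0$. As in the linear case \cite{li,xiao}, we remove $f_3$ by Cauchy--Schwarz. For normalized $f_j$ and a smooth amplitude $A$,
\begin{multline*}
|I_\lambda(f)|^2\le\int e^{i\lambda(\Phi(x',y')-\Phi(x,y))}\,\delta\big(\varphi(x',y')-\varphi(x,y)\big)\\
\times f_1(x')\overline{f_1(x)}\,f_2(y')\overline{f_2(y)}\,A\,dx\,dy\,dx'\,dy'.
\end{multline*}
The region $|x'-x|\lesssim\lambda^{-1/4}$ contributes $O(\lambda^{-1/4})$. To see this, bound the product of the four functions by $|f_1(x)f_2(y)|^2+|f_1(x')f_2(y')|^2$.

Split the rest smoothly into pieces with $|x'-x|\approx t$, where $t\ge\lambda^{-1/4}$ is dyadic and small. Substitute $x'=x+t\alpha$ and $y'=y+t\beta$. Each piece becomes a bilinear form \eqref{form} on $\R^2\times\R^2$ with parameter $\lambda t$. It acts on the normalized functions $t^{1/2}f_1(x+t\alpha)\overline{f_1(x)}$ and $t^{1/2}f_2(y+t\beta)\overline{f_2(y)}$, and its amplitude is smooth uniformly in $t$. Its phase and defining function are the difference quotients of $\Phi$ and $\varphi$, which are $C^\infty$-close to
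\[ \Phi_0=2\alpha xy^2+2\beta x^2y,\qquad \rho_0=\alpha+\beta+2\alpha xy+\beta x^2. \]
We check the hypothesis of Corollary \ref{foldcor} for this pair on the set
\[ X=\{x=y=0,\ \beta=-\alpha,\ \tfrac12\le|\alpha|\le2\}. \]

On $X$ the tangent space is $T=\{d\alpha+d\beta=0\}$, and $\D|_T$ is the kernel of $\ell(q)=q(\partial_x,\partial_y)$. With only two factors,
\[ \Delta(L)=\dim(L\cap\ker\pi_1)+\dim(L\cap\ker\pi_2). \]
For $L=L(T,q)$, both kernels are zero if $\ell(q)\ne0$. If $\ell(q)=0$, they are lines lying over $\partial_y$ and $\partial_x$. Since $\ell(\nabla^2(s\Phi_0+\tau\rho_0))=2\alpha\tau$ on $X$, the defect vanishes unless $\tau=0$.

At $\theta=0$, the Hessian of $\phi=\Phi_0+\theta\rho_0$ is $2\,d\theta\,(d\alpha+d\beta)$. So (F1) and (F2) hold with $D_0=0$, $V=T$, and $\delta=2$. The functional in (F3) is
\[ d\phi_{xy}=4\alpha(dy-dx)+2\alpha\,d\theta. \]
It annihilates neither $\partial_x$ nor $\partial_y$, so (F3) holds as well.

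Here $\gamma_0=\frac12$, so Corollary \ref{foldcor} bounds each piece by $C(\lambda t)^{-1/3}$. Summing over $t\ge\lambda^{-1/4}$ gives $|I_\lambda(f)|^2\lesssim\lambda^{-1/4}$. This completes the proof of Theorem \ref{best}. \qed

\begin{thebibliography}{99}

\bibitem{bbbcf} J. Bennett, N. Bez, S. Buschenhenke, M. G. Cowling, and T. C. Flock, \emph{On the nonlinear Brascamp--Lieb inequality}, Duke Math. J. \textbf{169} (2020), 3291--3338.

\bibitem{bcct} J. Bennett, A. Carbery, M. Christ, and T. Tao, \emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. \textbf{17} (2008), 1343--1415.

\bibitem{bc} S. Brazitikos and A. Carbery, \emph{Factorisation, Brascamp--Lieb and multilinear Kakeya via optimal mass transport}, arXiv:2612.38910.

\bibitem{christ} M. Christ, \emph{On trilinear oscillatory integral inequalities and related topics}, arXiv:2007.12753.

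\bibitem{cltt} M. Christ, X. Li, T. Tao, and C. Thiele, \emph{On multilinear oscillatory integrals, nonsingular and singular}, Duke Math. J. \textbf{130} (2005), 321--351.

\bibitem{cf} A. C\'ordoba and C. Fefferman, \emph{Wave packets and Fourier integral operators}, Comm. Partial Differential Equations \textbf{3} (1978).

\bibitem{folland} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{gu} P. T. Gressman and E. Urheim, \emph{Multilinear oscillatory integral operators and geometric stability}, J. Geom. Anal. \textbf{31} (2021).

\bibitem{hj} Y. He and C. Jian, \emph{Endpoint curved Kakeya--Brascamp--Lieb inequalities and low regularity}, arXiv:2612.20799.

\bibitem{hormander} L. H\"ormander, \emph{Oscillatory integrals and multipliers on $FL^p$}, Ark. Mat. \textbf{11} (1973).

\bibitem{li} X. Li, \emph{Bilinear Hilbert transforms along curves, I: The monomial case}, Anal. PDE \textbf{6} (2013).

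\bibitem{maldague} D. Maldague, \emph{Regularized Brascamp--Lieb inequalities and an application}, arXiv:1904.06450.

\bibitem{mt} R. B. Melrose and M. E. Taylor, \emph{Near peak scattering and the corrected Kirchhoff approximation for a convex obstacle}, Adv. Math. \textbf{55} (1985).

\bibitem{ps} Y. Pan and C. D. Sogge, \emph{Oscillatory integrals associated to folding canonical relations}, Colloq. Math. \textbf{60/61} (1990).

\bibitem{phongstein} D. H. Phong and E. M. Stein, \emph{Radon transforms and torsion}, Internat. Math. Res. Notices (1991).

\bibitem{urheim} E. Urheim, \emph{$L^2$ decay of certain bilinear oscillatory integral operators}, Ph.D. thesis, University of Pennsylvania, 2022.

\bibitem{xiao} L. Xiao, \emph{Sharp estimates for trilinear oscillatory integrals and an algorithm of two-dimensional resolution of singularities}, Rev. Mat. Iberoam. \textbf{33} (2017).

\end{thebibliography}

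\end{document}
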